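# Structure of the full synchronization area for a chain of dissipatively coupled van der Pol oscillators of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract**

The full synchronization area of a chain of $N$ van der Pol oscillators is studied analytically for small excitation $\lambda$ and small relative coupling $\mu/\lambda$. A normal form for the original system is derived at every face of the parallelepiped given by the phase model. For three oscillators, Neimark–Sacker bifurcations and bistability set in at the threshold $\mu/\lambda^2=2/\sqrt3$. For four or more, a Neimark–Sacker boundary is always present, and chaos without phase slips occurs at arbitrarily weak coupling. The maximal number of coexisting stable synchronous regimes lies between $2^{\lfloor (N-1)/8\rfloor}$ and $2^{N-1}$, whereas the phase model allows only one.

## 1. Introduction

A basic problem for interacting self-oscillators is to find the eigenfrequencies at which they all share one period. For a dissipatively coupled chain the phase approximation gives a simple answer: these frequencies fill a parallelepiped, and inside it there is exactly one stable synchronous regime [1–3]. Emelianova, Kuznetsov, Turukina, Sataev and Chernyshov [3] compared this picture numerically with the original van der Pol equations for three and four oscillators. For three oscillators at $\lambda=0.1$, $\mu=0.04$, they found that the saddle-node lines split and that the vertices give way to cusp points and Neimark–Sacker lines.

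Several ingredients of a theory are available. Corrections to the phase approximation were derived in [4–6], including chains of three oscillators. The interaction of two saddle-node bifurcations was analysed by Baesens and MacKay [7] and recently by Ashwin, Postlethwaite and Sieber [8]. Multistability is known to be possible in tree networks of phase oscillators with losses [9]. To our knowledge, however, the following questions about the van der Pol chain have remained open:

- How do the faces of the parallelepiped unfold in the original system, for any $N$?
- Which of the bifurcations found in [3] survive at weak coupling?
- Can chaos occur while all phase differences stay bounded?
- How many stable synchronous regimes can coexist?

They are answered in Sections 2–6. The results concern the original equations, not only their averaged form.

## 2. Corrected phase model for $N$ oscillators

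Consider the chain

$$\ddot x_j-(\lambda-x_j^2)\dot x_j+(1+\mu\omega_j)x_j+\mu\sum_{k\sim j}(\dot x_j-\dot x_k)=0,\qquad j=1,\dots,N. \tag{1}$$

The sum runs over nearest neighbours, $\lambda,\mu>0$, and the normalized detunings $\omega_j$ are bounded. We take $\omega_1=0$ and put

$$\varepsilon=\frac\mu\lambda,\qquad \delta=\frac\varepsilon2+\frac\lambda4,\qquad \gamma=\frac{\mu}{\lambda^2},\qquad \kappa=\frac{\varepsilon}{2\delta}=\frac{2\gamma}{2\gamma+1}.$$

Throughout, $N$ is fixed and $\delta\to0$. A statement holds *at the ratio* $\gamma_0\in[0,\infty]$ if it holds whenever $\delta$ is small enough and $\gamma$ is close enough to $\gamma_0$. By compactness, a statement valid at every ratio is valid for all small $\lambda$ and $\mu/\lambda$. Remainders are understood in $C^k$, for every fixed $k$, on compact sets of variables and detunings.

We shall use twice the persistence theorem for normally hyperbolic manifolds [10], in the following form.

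**(P)** *Consider maps $(u,v)\mapsto(u+hU,v+hW)$ with $h\to+0$, $U\to0$ and $W\to-Bv+w(u)$, where the constant matrix $B$ has its spectrum in the right half-plane. Over any compact set of $u$ there is an attracting locally invariant graph, which converges to $v=B^{-1}w(u)$.*

Indeed, after a cutoff the $\lfloor1/h\rfloor$-th iterate converges to a map with a normally attracting manifold of fixed points. This manifold persists, and by uniqueness it is invariant under the map itself.

Let us rescale $x_j\to\sqrt\lambda\,x_j$, so that

$$\ddot x_j+x_j=\lambda(1-x_j^2)\dot x_j+\mu u_j,\qquad u_j=-\omega_jx_j+\sum_{k\sim j}(\dot x_k-\dot x_j).$$

For a free oscillator put $x=r\cos\varphi$, $\dot x=-r\sin\varphi$. The terms of order $\lambda$ have mean $\frac\lambda2r(1-r^2/4)$ in $\dot r$ and mean zero in $\dot\varphi$. Hence the limit cycle is smooth in $\lambda$ down to $\lambda=0$, where it is $r=2$. Its frequency has the classical expansion $\Omega(\lambda)=1-\lambda^2/16+O(\lambda^4)$.

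Let $\psi$ be the uniform phase on the cycle and $\rho$ the radial deviation. Multiplying $\rho$ by a periodic factor $1+O(\lambda)$ makes its linear decay rate a constant $\lambda k_\lambda$, with $k_0=1$. The term $\lambda l(\psi,\lambda)\rho$ in $\dot\psi$ is removed by the change $\psi\to\psi+\zeta\rho$, where $\Omega\zeta'-\lambda k_\lambda\zeta=-\lambda l$. Since $l$ has zero mean at $\lambda=0$, Fourier series give a smooth solution $\zeta=O(\lambda)$. With $\rho_j=2\varepsilon\xi_j$ the coupled system becomes

$$\dot\psi_j=\Omega+\mu\,[Z_ju_j+\varepsilon\xi_j^2f_j],\qquad \dot\xi_j=\lambda\,[-\xi_j-\tfrac12u_j\sin\psi_j+O(\delta)]. \tag{2}$$

Here $Z_j$ and $f_j$ are smooth functions of $(\psi_j,\rho_j,\lambda)$. At $\lambda=0$ we have $Z_j=-\cos\psi_j/(2+\rho_j)$. Also $f_j$ has zero mean there, because a change of variables $\mathrm{id}+O(\lambda)$ preserves first-order averages.

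We need the average of the first bracket in (2) over the common phase, to first order in $(\varepsilon,\lambda)$. At $\lambda=0$ it equals

$$\frac12\Big[\omega_j+\sum_{k\sim j}\frac{1+\varepsilon\xi_k}{1+\varepsilon\xi_j}\sin(\psi_k-\psi_j)\Big]. \tag{3}$$

At $\varepsilon=0$ it is determined by $C(\vartheta)=\langle Z(\psi)x(\psi+\vartheta)\rangle$. Both factors are first harmonics up to $O(\lambda)$, so $C$ is a first harmonic up to $O(\lambda^2)$. Its coefficients follow from two exact frequency shifts:

- The force $-\eta x$ changes the frequency to $\sqrt{1+\eta}\,\Omega(\lambda/\sqrt{1+\eta})$. Thus $C(0)=-\frac12+O(\lambda^2)$.
- The force $\eta\dot x$ changes it to $\Omega(\lambda+\eta)$. Thus $\Omega C'(0)=-\lambda/8+O(\lambda^3)$.

The average at $\varepsilon=0$ is therefore

$$\frac12\Big[\omega_j+\sum_{k\sim j}\Big(\sin(\psi_k-\psi_j)-\frac\lambda4\big(\cos(\psi_k-\psi_j)-1\big)\Big)\Big]+O(\lambda^2). \tag{4}$$

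Number the links by $e=1,\dots,n=N-1$ and put

$$\theta_e=\psi_{e+1}-\psi_e,\qquad s_e=\sin\theta_e,\qquad g_e=\cos\theta_e-1,\qquad S=\operatorname{diag}(s_e).$$

All link vectors are extended by zero at $e=0,N$. Define

$$(Av)_e=2v_e-v_{e-1}-v_{e+1},\qquad (Dv)_e=v_{e+1}-v_{e-1}.$$

As frequency parameters we use the vector $a$ given by $(Aa)_e=\omega_{e+1}-\omega_e$.

During one turn of $\psi_1$, the variables $\theta$ and $\varepsilon\xi$ change by $O(\mu)=O(\delta^2)$. The Poincaré map can thus be computed from the averages. In particular,

$$\xi_j\mapsto\xi_j+2\pi\lambda\,[-\xi_j+\tfrac12(g_{j-1}+g_j)+O(\delta)].$$

By (P) there is an attracting invariant torus $\xi_j=\frac12(g_{j-1}+g_j)+o(1)$. On it $\xi_{e+1}-\xi_e=\frac12(Dg)_e+o(1)$. The corrections in (3) and (4) then contribute $\frac\varepsilon2DSDg$ and $-\frac\lambda4Dg$, and the Poincaré map on the torus is

$$\theta\mapsto\theta+hV(\theta,a),\qquad h=\pi\mu,\qquad V=A(a-s-\delta Lg)+o(\delta), \tag{5}$$

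where $L=A^{-1}[(1-\kappa)D-\kappa DSD]$. The matrix $G=A^{-1}$ has entries $G_{ef}=\min(e,f)(N-\max(e,f))/N$. Writing $H=GD$, we find

$$H_{ef}=\frac{2e}N-1+\operatorname{sgn}(f-e),\qquad L_{ef}=(1-\kappa)H_{ef}+\kappa\,(H_{e,f+1}s_{f+1}-H_{e,f-1}s_{f-1}). \tag{6}$$

By a *synchronous cycle* we mean a fixed point of (5), that is, a periodic solution of (1) on this torus with frequency ratio $1:1:\dots:1$. Stability means linear asymptotic stability. The equation $V=0$ is equivalent to

$$a=\Phi(\theta)=s+\delta Lg+o(\delta). \tag{7}$$

At $\delta=0$ we recover the parallelepiped $|a_e|\le1$. Away from the edges of its facet $a_e=\pm1$, the map $s$ has $2^{N-2}$ simultaneous folds. Folds persist under perturbation, and by (7) they move to

$$a_e=\pm1+\delta(Lg)_e+o(\delta).$$

Here $Lg$ is evaluated at $\theta_e=\pm\pi/2$ and at each solution of $\sin\theta_f=a_f$, $f\ne e$. This describes, for every $N$, the splitting of the saddle-node lines seen in [3].

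## 3. Faces of the full synchronization area

Fix a set $I$ of links and a point $\theta^*$ with $\theta_e^*=\sigma_e\pi/2$, $\sigma_e=\pm1$, for $e\in I$. On the remaining links $I'$ let $\cos\theta_f^*>0$. This point corresponds to a face of codimension $|I|$. Put $\Sigma=\operatorname{diag}(\sigma_e)$, evaluate $L$ at $\theta^*$, and rescale:

$$\theta_I=\theta_I^*+\delta y,\qquad \theta_{I'}=\theta^*_{I'}+\delta^2z,\qquad a=\Phi(\theta^*)+\delta^2b.$$

For $e\in I$ we have $s_e=\sigma_e(1-\delta^2y_e^2/2+\dots)$ and $g_e=-1-\delta\sigma_ey_e+\dots$. The remainder in (5) varies only by $o(\delta^2)$. Hence $V/\delta^2$ tends to a vector $v$ given by

$$(Gv)_I=b_I+\tfrac12\Sigma y^2+L_{II}\Sigma y,\qquad (Gv)_{I'}=b_{I'}+L_{I'I}\Sigma y-\operatorname{diag}(\cos\theta_f^*)\,z,$$

where squares are taken componentwise.

One step changes $y$ by $h\delta(v_I+o(1))$ and $z$ by $h(v_{I'}+o(1))$. The matrix $A_{I'I'}\operatorname{diag}(\cos\theta^*_f)$ has positive spectrum, so (P) eliminates $z$ through the condition $v_{I'}=0$.

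**Result 1.** *Near any face, the Poincaré map of (1) reduces on an attracting locally invariant manifold to $y\mapsto y+h\delta\,(Y(y,b)+o(1))$, where $y'=Y$ is the quadratic system*

$$G_{II}\,y'=b_I+\tfrac12\Sigma y^2+L_{II}\Sigma y. \tag{8}$$

In particular, hyperbolic sinks of (8) give stable synchronous cycles of (1) on open sets of frequencies. The diagonal of $L_{II}$ can be changed at will by shifting $y$ and $b$.

Let us examine codimension two, $I=\{e,f\}$ with $e<f$. In the shifted variable $x=\Sigma y+\text{const}$, system (8) reads

$$x'=M\,(b+Q(x)),\qquad Q(x)=\big(\tfrac12x_1^2+\alpha x_2,\ \tfrac12x_2^2+\beta x_1\big), \tag{9}$$

$$M=(\Sigma G_{II}\Sigma)^{-1},\qquad \alpha=\sigma_eL_{ef},\qquad \beta=\sigma_fL_{fe}.$$

Assume $\alpha\beta\ne0$. The geometry of $Q$ is known [7,8]. Its singular set is the hyperbola $x_1x_2=\alpha\beta$, with kernel vector $(\alpha,-x_1)$. The derivative of the determinant along this vector is $\alpha^2\beta/x_1-x_1^2$, which has one simple zero. Thus all singular points are folds, except for a single Whitney cusp at

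$$c=\big((\alpha^2\beta)^{1/3},(\alpha\beta^2)^{1/3}\big).$$

Stability differs from [7,8], because $M$ is not diagonal. The trace of the Jacobian vanishes on the line

$$M_{11}x_1+M_{22}x_2+M_{12}(\alpha+\beta)=0.$$

The maximum of $x_1x_2$ on this line is $M_{12}^2(\alpha+\beta)^2/(4M_{11}M_{22})$. Inserting the entries of $G$, we see that the line enters the region of positive determinant exactly when

$$\frac{e(N-f)}{f(N-e)}\,(\alpha+\beta)^2>4\alpha\beta. \tag{10}$$

It then meets the hyperbola transversally at two points. For the map, the zero-trace condition on the Jacobian $J$ becomes $\operatorname{tr}J+h\delta\det J=0$, so this configuration persists.

Under (10) we therefore get a *Neimark–Sacker arc*, across which a synchronous cycle loses stability through a pair of nonreal multipliers. The arc ends at two points of 1:1 resonance. Under the opposite strict inequality there is no such arc. Unlike the case of diagonal $M$, condition (10) can hold with $\alpha\beta>0$.

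## 4. Three van der Pol oscillators

For $N=3$ the faces of codimension two are the four vertices of the parallelogram. Those with $\sigma_1=\sigma_2$ are called SNF in [3], and the other two ASNF. Formula (6) gives

$$\alpha=\frac{2(\gamma+\sigma_1)}{3(2\gamma+1)},\qquad \beta=\frac{2(\gamma-\sigma_2)}{3(2\gamma+1)},\qquad M=\begin{pmatrix}2&-\sigma_1\sigma_2\\-\sigma_1\sigma_2&2\end{pmatrix}.$$

Let $\gamma\ne1$, so that $\alpha\beta\neq0$. Condition (10) becomes $(\alpha+\beta)^2>16\alpha\beta$. At the ASNF vertices $\alpha=\beta$, and it never holds. At the SNF vertices it reads $4\gamma^2>16(\gamma^2-1)$, that is,

$$\gamma<2/\sqrt3. \tag{11}$$

*Completeness of the local picture.* Take a sequence of synchronous cycles $\theta\to\theta^*$ with $\delta\to0$. If $\theta^*$ is not a vertex, then $s$ is regular or has a fold there. The limiting Jacobian $-A\operatorname{diag}(\cos\theta_e^*)$ has real eigenvalues, not both zero.

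If $\theta^*$ is a vertex, put $R=\max(\delta,|\theta-\theta^*|)$ and $\theta=\theta^*+R\Sigma x$. Along a subsequence $\delta/R\to\eta\in[0,1]$, and

$$-R^{-2}\Sigma\,\big(\Phi(\theta^*+R\Sigma x)-\Phi(\theta^*)\big)\to\tfrac12x^2+\eta\Sigma Lx. \tag{12}$$

Moreover, $R^{-1}\Sigma V_\theta\Sigma$ tends to $M$ times the derivative of this limit. If $\eta=0$, then $|x|=1$. Such a point is regular or a fold of $x^2/2$, and $M\operatorname{diag}(x)$ again has real eigenvalues, not both zero.

Consequently, all singular points other than folds, and all cycles with both multipliers on the unit circle, lie within $O(\delta)$ of a vertex. There (9) describes them completely.

*Uniqueness for $\gamma>2/\sqrt3$.* Here $\alpha,\beta>0$ and $\alpha+\beta<4\sqrt{\alpha\beta}$ at every vertex. Where $x_1x_2\ge\alpha\beta$, the trace therefore has the sign of $x_1+x_2$. The set with nonnegative determinant and nonpositive trace is

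$$\Gamma=\{x_1,x_2<0,\ x_1x_2\ge\alpha\beta\}.$$

It is strictly convex and does not contain the cusp. The identity

$$Q(x)-Q(\tilde x)=DQ\big(\tfrac{x+\tilde x}2\big)(x-\tilde x)$$

shows that $Q$ is injective on $\Gamma$.

Suppose that two stable cycles coexist along a sequence $\delta\to0$. Their limits have equal sines and, by stability, nonnegative cosines, so the limits coincide. The common limit is not a regular point of $s$. Nor is it a fold, since two nearby preimages at a fold have Jacobians of opposite signs. It is thus a vertex.

Apply (12), with $R$ the maximum of $\delta$ and both distances to the vertex. For $\eta>0$ the two limit points lie in a shifted and scaled copy of $\Gamma$. For $\eta=0$ they lie in the closed negative quadrant and are not both zero. In either case injectivity forces them to coincide at a regular point or a fold. This gives the same contradiction.

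*Bistability for $0<\gamma<2/\sqrt3$.* Take $\sigma=(1,1)$, so that $\alpha>|\beta|$. An equilibrium of (9) is a sink when $x_1x_2>\alpha\beta$ and $x_1+x_2<(\alpha+\beta)/2$.

If $\gamma>1$, then by (11) we can choose a sink with $\sqrt{\alpha\beta}<x_1=x_2<(\alpha+\beta)/4$. Its image $u=Q(x)$ has positive components. The map

$$(t_1,t_2)\mapsto\big(\sqrt{2(u_1+\alpha t_2)},\ \sqrt{2(u_2+\beta t_1)}\big)$$

sends a large square $[0,T]^2$ into itself and so has a fixed point. At this point $Q(-t)=u$ and $t_1t_2>4\alpha\beta$. Hence $-t$ is a second sink for the same $b$.

If $\gamma<1$, then $\beta<0$, $c_1<0$ and $c_1+c_2<0$. The points $c\pm t(\alpha,-c_1)$ have the same image under $Q$, and $\det DQ=-t^2\alpha c_1>0$ at both. For small $t\neq0$ both are sinks.

**Result 2.** *Let $N=3$. At every ratio $\gamma\ne1,\,2/\sqrt3$, the saddle-node lines have exactly one cusp near each vertex and no others. Furthermore:*

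- *If $\gamma>2/\sqrt3$, there are no Neimark–Sacker or 1:1 resonance points, and at most one synchronous cycle is stable.*
- *If $\gamma<2/\sqrt3$, there are exactly two Neimark–Sacker arcs, one near each SNF vertex, and four 1:1 resonance points. If also $\gamma>0$, two stable synchronous cycles coexist on an open set of frequencies.*

The bifurcation diagram in [3] has $\gamma=4$ and $\varepsilon=0.4$. Its triple cusps and its Neimark–Sacker lines at the ASNF vertices are therefore effects of finite coupling, which do not persist as $\delta\to0$.

## 5. Four and more van der Pol oscillators

For $|e-f|\ge2$, formula (6) simplifies to

$$L_{ef}=H_{ef}\,d_f,\qquad d_f=1-\kappa+\kappa(s_{f+1}-s_{f-1}). \tag{13}$$

Let $N\ge4$, $I=\{1,3\}$ and $s_4=0$. For any $\kappa$ we can choose $s_2$ so that $d_1d_3\ne0$. Reversing $\sigma_3$ changes the sign of $\alpha\beta$, so (10) holds on one of the two faces. Thus a Neimark–Sacker boundary exists at every ratio.

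To reach higher codimension, take $I=\{e_1<\dots<e_m\}$ such that $L_{ef}=dH_{ef}$ for all distinct $e,f\in I$, with a common $d>0$. There are two ways to arrange this:

- **(a)** At the ratio $\gamma=0$ we have $L=H$. Take $I=\{1,\dots,m\}$, which requires $N\ge m+1$.
- **(b)** At any ratio, take $I=\{1,3,\dots,2m-1\}$ and $s_{2k}=k/(m+1)$ for $k\le m$. This requires $N\ge2m+1$, and (13) gives $d=1-\kappa+\kappa/(m+1)$.

After shifting and rescaling, (8) becomes $G_{II}y'=b+v$, where

$$v_k=\tfrac12\sigma_ky_k^2+\sum_lH_{e_ke_l}\sigma_ly_l.$$

Put $e_0=0$, $e_{m+1}=N$, $\sigma_0=\sigma_{m+1}=0$ and $w_k=1/(e_{k+1}-e_k)$. Then $v_0=v_{m+1}=0$. Since $G$ is the Green function of the second difference,

$$(G_{II}^{-1}v)_k=w_k(v_k-v_{k+1})-w_{k-1}(v_{k-1}-v_k).$$

By (6), the linear part of $w_k(v_k-v_{k+1})$ is

$$w_k(\sigma_ky_k+\sigma_{k+1}y_{k+1})-\frac2N\sum_l\sigma_ly_l.$$

The last sum is independent of $k$ and cancels. Completing squares and redefining $b$, we obtain

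$$y_k'=b_k+F_k-F_{k-1},\qquad F_k=\frac{w_k}2\big[\sigma_k(y_k+1)^2-\sigma_{k+1}(y_{k+1}-1)^2\big]. \tag{14}$$

Any point $y$ is an equilibrium for a suitable $b$. Put $p_k=\sigma_k(1-y_k)$ and $q_k=-\sigma_k(1+y_k)$. The Jacobian is $-B$, where $B$ is tridiagonal:

$$B_{kk}=w_{k-1}p_k+w_kq_k,\qquad B_{k,k+1}=-w_kp_{k+1},\qquad B_{k+1,k}=-w_kq_k. \tag{15}$$

We look for chaos near a triple zero eigenvalue, as was done for coupled Brusselators in [11]. We use the following theorem of Ibáñez and Rodríguez [12]; see also [13].

*Let $\xi'''=f(\xi,\xi',\xi'',b)$ be a smooth family with $b\in\mathbb R^3$. Suppose that the map $(\xi,b)\mapsto(f,f_\xi,f_{\xi'},f_{\xi''})(\xi,0,0,b)$ vanishes at the origin and is a local diffeomorphism there. Suppose also that $f_{\xi\xi}\neq0$ and $f_{\xi\xi'}\ne0$ at the origin. Then for some arbitrarily small $b$ the equation has a Shilnikov homoclinic orbit, and hence a suspended horseshoe.*

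Take $m=3$, all $\sigma_k=1$, and the equilibrium

$$y^0=\Big(1,\ -1,\ \frac{w_2-w_3}{w_2+w_3}\Big).$$

Here $p_1=q_2=0$, $p_2=-q_1=2$, $p_3>0$, and

$$B=\begin{pmatrix}-2w_1&-2w_1&0\\2w_1&2w_1&-w_2p_3\\0&0&0\end{pmatrix}.$$

This matrix is nilpotent of rank two, with kernel vector $v^0=(1,-1,0)$. For general $y$, write $\det(z+B)=z^3+c_1z^2+c_2z+c_3$. Then

$$c_1=\operatorname{tr}B,\qquad c_2=E+B_{33}(B_{11}+B_{22})-w_2^2p_3q_2,\qquad c_3=B_{33}E-B_{11}w_2^2p_3q_2,$$

where $E=w_0w_1p_1p_2+w_0w_2p_1q_2+w_1w_2q_1q_2$. At $y^0$ the differentials are

$$\begin{aligned}
dc_1&=-(w_0+w_1)\,dy_1-(w_1+w_2)\,dy_2-(w_2+w_3)\,dy_3,\\
dc_2&=-2w_0w_1\,dy_1+(2w_1w_2+w_2^2p_3)\,dy_2,\\
dc_3&=-2w_1w_2^2p_3\,dy_2.
\end{aligned}$$

For all positive weights they are independent, with $dc_2(v^0)<0$ and $dc_3(v^0)>0$.

The function $\xi=y_1-1$ satisfies $d\xi(v^0)=1$. Hence $\xi,\xi',\xi''$ are local coordinates, and (14) takes the form $\xi'''=f$. The equilibria form the regular hypersurface $f(\xi,0,0,b)=0$, which is parametrized by $y$. On it

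$$(f_\xi,f_{\xi'},f_{\xi''})=-(c_3,c_2,c_1).$$

Independence of the $dc_i$ therefore gives the required local diffeomorphism. The direction $v^0$ at fixed $b$ corresponds to $\partial_\xi$, so $f_{\xi\xi}=-dc_3(v^0)\ne0$ and $f_{\xi\xi'}=-dc_2(v^0)\ne0$. Thus (14) has a horseshoe for an open set of $b$.

It remains to return to the map of Result 1. The horseshoe provides two disjoint rectangles transverse to the flow, each stretched strictly across both in a time less than some $T$. Join successive iterates of the map by segments. These polygonal orbits depend continuously on the initial point. On bounded intervals of rescaled time they approximate flow lines in both position and velocity.

Hence an arc of orbits that spans one rectangle contains two subarcs that span the respective rectangles at the next passage. By induction and compactness, every binary sequence is realized. Orbits with different words of length $k$ separate by a fixed distance within time $kT$. One iterate takes rescaled time of order $\mu\delta$, which bounds the topological entropy from below.

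**Result 3.** *For $N\ge4$ and all small $\lambda$ and $\mu/\lambda$, stable synchronous cycles of (1) have a Neimark–Sacker boundary. Suppose in addition that either $\mu/\lambda^2$ is sufficiently small or $N\ge7$. Then, on an open set of frequencies, the Poincaré map has a compact invariant set of topological entropy at least $C_N\mu\delta$, with $C_N>0$. On this set every phase difference stays within $O(\delta)$ of a constant.*

The usual phase model has no such sets: it is a gradient system on the covering space, so its bounded motions tend to equilibria. For $N=3$ the systems (8) are at most planar, so four is the least number of oscillators for this mechanism.

## 6. Multistability in long chains

Let us take $m=4K$ in (14) and divide the variables into $K$ consecutive groups of four. Each group will have two states that produce the same values of all $F_k$. Within a group put

$$\sigma=(-1,-1,1,1),\qquad y=\big(1+\iota\nu^2,\ \ 1+\nu+2\iota\nu,\ \ -1+\iota\nu(2+\nu),\ \ -1\big), \tag{16}$$

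where $\nu>0$ is small and $\iota=\pm1$. Direct expansion shows that the four quantities

$$(y_1-1)^2,\qquad (y_2-1)^2-(y_1+1)^2,\qquad (y_2+1)^2+(y_3-1)^2,\qquad (y_3+1)^2$$

do not depend on $\iota$. Neither does $y_4$, and so no $F_k$ does. The signs $\iota$ can be chosen independently in the groups, which gives $2^K$ equilibria for one value of $b$.

Now consider their stability. Since $q_4=0$ in each group, the matrix (15) is block triangular with $4\times4$ diagonal blocks. In a block, replace each row by its sum with the rows below it. The result is triangular with diagonal entries $w_{k-1}p_k$. The determinant of the block is therefore

$$w_0w_1w_2w_3\,p_1p_2p_3p_4=2w_0w_1w_2w_3\,\nu^3(2+\iota)\big(2-\iota\nu(2+\nu)\big)>0,$$

where the indices are counted within the group. At $\nu=0$ the block equals

$$\begin{pmatrix}2w_1&0&0&0\\-2w_1&2w_2&-2w_2&0\\0&-2w_2&2w_2&-2w_3\\0&0&0&2w_3\end{pmatrix},$$

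with eigenvalues $2w_1$, $4w_2$, $2w_3$ and $0$. For small $\nu>0$ the first three remain in the right half-plane. The fourth is real, and it is positive because the determinant is. Thus all $2^K$ equilibria are hyperbolic sinks. By Result 1 they yield stable synchronous cycles of (1). Construction (a) needs $N\ge4K+1$, and construction (b) needs $N\ge8K+1$.

The growth cannot be faster than exponential. Suppose that $V$ has more than $2^n$ nondegenerate zeros along a sequence $\delta\to0$, $a\to a^0$. Let $j$ be the number of links with $|a^0_e|=1$. The limit $A(a^0-s)$ has $2^{n-j}$ zeros on the torus, each of complex multiplicity $2^j$. So $2^j+1$ zeros of $V$ converge to one of them.

Replace $V$ by its Kergin interpolation polynomial with these zeros as double nodes. This polynomial matches the values and first derivatives of $V$ at the nodes, and it tends to the Taylor polynomial of the limit as the nodes merge [14]. We would then have $2^j+1$ simple zeros of polynomial maps converging to an isolated zero of multiplicity $2^j$, which is impossible.

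**Result 4.** *For all small $\lambda$ and $\mu/\lambda$, the maximum over the frequencies of the number of stable synchronous cycles of (1) satisfies*

$$2^{\lfloor(N-1)/8\rfloor}\le\mathcal M_N\le2^{N-1}.$$

*The lower bound holds on an open set of frequencies. It improves to $2^{\lfloor(N-1)/4\rfloor}$ when $\mu/\lambda^2$ is sufficiently small.*

The Kuramoto–Sakaguchi chain with phase lag $\vartheta$ has exactly the vector field $A(a-s-\delta Hg)$ with $\delta=\tan\vartheta$, after rescaling time and shifting frequencies. The same construction therefore gives it at least $2^{\lfloor(N-1)/4\rfloor}$ coexisting stable locked states for every sufficiently small positive lag.

## 7. Conclusion

Every face of the synchronization parallelepiped unfolds according to the explicit quadratic system (8). Two corrections compete in it: amplitude variations of order $\mu/\lambda$ and a phase lag of order $\lambda$. For three oscillators this competition produces the threshold $\mu/\lambda^2=2/\sqrt3$. From four oscillators onward, a Neimark–Sacker boundary is always present and chaos without phase slips is possible. In long chains the number of stable synchronous regimes grows exponentially with $N$.

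These results are asymptotic for fixed $N$, and no explicit bound on $\delta$ is given. The multistable and chaotic regions constructed here are thin and lie near the boundary of the parallelepiped. We have not determined whether the Neimark–Sacker bifurcations are subcritical or supercritical, or shown that the chaotic sets of (1) are attractors. For $N=3$, the ratios $\gamma=1$ and $\gamma=2/\sqrt3$, and bistability at $\gamma=0$, require higher-order terms.

## References

1. P.S. Landa, *Self-Oscillations in Systems with a Finite Number of Degrees of Freedom*, Nauka, Moscow, 1980.
2. G.B. Ermentrout, N. Kopell, Frequency plateaus in a chain of weakly coupled oscillators I, SIAM J. Math. Anal. 15 (1984) 215.
3. Yu.P. Emelianova, A.P. Kuznetsov, L.V. Turukina, I.R. Sataev, N.Yu. Chernyshov, Structure of the eigenfrequencies parameter space for the system of dissipatively coupled oscillators, arXiv:1306.6790.
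4. I. León, D. Pazó, Phase reduction beyond the first order: the case of the mean-field complex Ginzburg–Landau equation, Phys. Rev. E 100 (2019) 012211.
5. E. Gengel, E. Teichmann, M. Rosenblum, A. Pikovsky, High-order phase reduction for coupled oscillators, arXiv:2007.14077.
6. S. von der Gracht, E. Nijholt, B. Rink, A parametrisation method for high-order phase reduction in coupled oscillator networks, arXiv:2306.03320.
7. C. Baesens, R.S. MacKay, Interaction of two systems with saddle-node bifurcations on invariant circles I, arXiv:1309.6954.
8. P. Ashwin, C. Postlethwaite, J. Sieber, Local interaction of two systems with saddle-node bifurcations: mutualistic and mixed cases, arXiv:2605.03557.
9. C. Balestra, F. Kaiser, D. Manik, D. Witthaut, Multistability in lossy power grids and oscillator networks, Chaos 29 (2019) 123119.
10. M.W. Hirsch, C.C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
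11. F. Drubi, S. Ibáñez, J.A. Rodríguez, Coupling leads to chaos, J. Differential Equations 239 (2007) 371.
12. S. Ibáñez, J.A. Rodríguez, Shil'nikov configurations in any generic unfolding of the nilpotent singularity of codimension three on $\mathbb R^3$, J. Differential Equations 208 (2005) 147.
13. P.G. Barrientos, S. Ibáñez, J.A. Rodríguez, Heteroclinic cycles arising in generic unfoldings of nilpotent singularities, arXiv:1507.06249.
14. P. Kergin, A natural interpolation of $C^K$ functions, J. Approx. Theory 29 (1980) 278; C.A. Micchelli, A constructive approach to Kergin interpolation in $\mathbb R^k$, Rocky Mountain J. Math. 10 (1980) 485.
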